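# Adaptation of overparameterized Gaussian neural networks is governed by the depth-to-width ratio

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study fully connected ReLU networks of depth $L$ and width $W\ge n$, where $n$ is the sample size. Hidden weights are i.i.d. Gaussian with the usual variance $2/W$, and biases are Gaussian and diffuse relative to the input. No hyperprior or sparsity is used. Over compositional Hölder classes, tempered posteriors contract at the squared rate
$$\text{(minimax rate, up to a logarithm)}^2+\frac1n\Big(\frac{W\log^2W}{L}+\frac LW\Big).$$
A lower bound, valid also for standard posteriors, shows that the second term is sharp. For polynomial widths, these priors therefore adapt to every smoothness exactly when $L=Wn^{o(1)}$, however many parameters they have. At logarithmic depth they are inconsistent. The proof shows that a large Gaussian network imitates a small one at a prior cost given by the size of the small one.

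**Keywords:** adaptation, Bayesian neural networks, overparameterization, posterior contraction, products of random matrices.

## 1 Introduction

A procedure is adaptive if it attains optimal rates without being told the smoothness or structure of the unknown function. Neural networks attain such rates for compositions of smooth functions when their size is matched to the target [19]. In practice their size is taken very large, and Bayesian implementations usually put independent Gaussian distributions on the weights. It is natural to ask whether such a prior can adapt, and for which architectures.

Known adaptation results build model selection or heavy tails into the prior. Spike-and-slab weights are used in [18]. Gaussian weights are covered by [12, 16], with a width that is tuned or drawn from a hyperprior. For a fixed overparameterized architecture, Castillo and Egels [7] obtain adaptation of tempered posteriors from strongly rescaled heavy-tailed weights, following the series priors of [1].

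Agapiou, Castillo and Egels [2] show that $p$-exponential weights suffice as $p\to0$, for univariate shallow networks and smoothness at most 2. The units of a Gaussian network of depth $L$ have tails of index $2/L$ [22, 17]. This suggests that logarithmic depth could make a purely Gaussian prior adaptive. They leave this case open, and note that no contraction result is known for overparameterized deep Gaussian priors.

Two other lines of work are close to ours. Wide random networks favour functions computed by narrow ones [5, 15, 21], but the resulting bounds either grow with the width of the large network or hold only up to polynomial factors. The ratio $L/W$ is also known to control the fluctuations of random networks [9, 13]. Hanin and Zlokapa [10] show that in *linear* networks, depth proportional to width makes a fixed Gaussian prior behave like an optimally tuned one. Nonlinear networks are treated perturbatively in [8]. These works do not give nonparametric rates.

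Our contributions are the following.

1. We prove that an overparameterized deep Gaussian prior with deterministic variances adapts to every smoothness, to compositional structure and to intrinsic dimension (Theorem 1). One admissible choice is $L=W=n$, with about $n^3$ parameters.
2. We determine the price of the architecture, through a matching lower bound (Theorem 2). For these priors the depth needed for adaptation is of the order of the width, and logarithmic depth fails.
3. We give a prior mass bound in which the size of the network enters only through $\log W$ and $L/W$ (Theorem 3).

*Frequentist analysis of posterior distributions.* We observe $Y_i=f_0(X_i)+\xi_i$ for $i\le n$. The $X_i$ are i.i.d. from $P_X$ on $[0,1]^d$, and the $\xi_i$ are independent $\mathcal N(0,1)$ errors. For a prior $\Pi$ and $\rho\in(0,1]$, the $\rho$-posterior is
$$d\Pi_\rho(f\mid X,Y)\propto \exp\Big\{-\frac\rho2\sum_{i\le n}(Y_i-f(X_i))^2\Big\}\,d\Pi(f).$$
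We use the loss $\|f-f_0\|_*^2=\int\min\{(f-f_0)^2,1\}\,dP_X$. If $\|f_0\|_\infty\le F$, clipping $f$ at $\pm F$ gives an $L^2(P_X)$ error at most $\max(1,2F)\|f-f_0\|_*$.

*Outline.* Section 2 contains the contraction results and Section 3 the prior mass bound. A discussion follows in Section 4. The prior mass bound is proved in Section 5, and the remaining proofs are in the appendices.

## 2 Overparameterized deep Gaussian priors

### 2.1 Definition of the prior

Set $h_0(x)=x$ and
$$z_l=A_lh_{l-1}+b_l,\qquad h_l=(z_l)_+,\qquad f=z_{L+1},$$
where $z_1,\dots,z_L$ take values in $\mathbb R^W$ and $z_{L+1}$ is scalar. Under the prior $\Pi$ all parameters are independent:

- the entries of $A_1$ are $\mathcal N(0,2\sigma^2/d)$;
- the entries of $A_2,\dots,A_{L+1}$ are $\mathcal N(0,2/W)$, the scaling of He et al. [11];
- all biases are $\mathcal N(0,\tau^2)$.

We assume throughout that, for a fixed $\kappa$,
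$$W^{-\kappa}\le\sigma\le1,\qquad \sigma(LW)^2\le\tau\le W^\kappa. \tag{A}$$
There are two basic examples. The first has standard weights and diffuse biases: $\sigma=1$, $\tau=(LW)^2$. The second has standard biases and a rescaled input: $\tau=1$, $\sigma=(LW)^{-2}$. All of $L,W,\sigma,\tau$ may depend on $n$. The key quantity is
$$\Delta=\frac{W\log^2W}{L}+\frac LW\ \ge\ 2\log W.$$

*Regularity assumption on $f_0$.* Let $\mathcal C^\beta_t(K)$ be the ball of radius $K$ in the $\beta$-Hölder space on $[0,1]^t$. Following [19], let $\mathcal G$ be the class of compositions $f_0=u_J\circ\dots\circ u_0$. Here $u_i$ maps $[0,1]^{d_i}$ into $[0,1]^{d_{i+1}}$, with $d_0=d$, except that $u_J$ is real-valued. Each coordinate of $u_i$ depends on at most $t_i$ variables and belongs to $\mathcal C^{\beta_i}_{t_i}(K)$. Put
$$\beta_i^*=\beta_i\prod_{j>i}\min(\beta_j,1),\qquad \phi_n=\max_{0\le i\le J}\Big(\frac{\log W}{n}\Big)^{\beta_i^*/(2\beta_i^*+t_i)}.$$
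Without the logarithm, $\phi_n$ is the minimax rate over $\mathcal G$, under the dimension condition of [19, Theorem 3]. The case $J=0$ is that of Hölder balls.

### 2.2 Contraction results

**Theorem 1 (Upper bound).** *Let $\rho\in(0,1)$ and $W\ge n$, and assume (A). Set $\varepsilon_n^2=\phi_n^2+\Delta/n$. For every class $\mathcal G$ there is $M>0$ such that, as $n\to\infty$,*
$$\sup_{f_0\in\mathcal G}E_{f_0}\Pi_\rho\big[\|f-f_0\|_*>M\varepsilon_n\mid X,Y\big]\to0.$$
*Suppose further that, for some $d^*\ge1$ and all $m$, the support of $P_X$ is covered by $O(m^{d^*})$ cubes of the grid of mesh $1/m$. Then the conclusion holds over $\mathcal C^\beta_d(K)$ with $\phi_n=(\log W/n)^{\beta/(2\beta+d^*)}$.*

The prior uses none of $J,d_i,t_i,\beta_i,K,d^*$. If $L=W$ is any power of $n$ that is at least $n$, the rate over $\mathcal C_d^\beta(K)$ is $(\log n/n)^{\beta/(2\beta+d)}$, for every $\beta>0$.

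**Theorem 2 (Lower bound).** *Let $\rho\in(0,1]$ and let $P_X$ be uniform. Assume (A) and $W\ge\max(n,\sigma^2n^5)$. Put $R=\min(\Delta,n)$ and suppose $R/\log W\to\infty$. For any $\beta,K>0$ there is $c>0$ such that, with $\delta_n=c\sqrt{R/n}$, the function $f_0(x)=\delta_nx_1^2$ belongs to $\mathcal C_d^\beta(K)$ and*
$$E_{f_0}\Pi_\rho\big[\|f-f_0\|_*\le\delta_n/100\mid X,Y\big]\to0.$$

The condition on $W$ reduces to $W\ge n$ when $\tau=1$, and reads $W\ge n^5$ when $\sigma=1$. If $\Delta$ is of order $\log W$, the term $\Delta/n$ is dominated by $\phi_n^2$. So both parts of $\Delta$ are sharp, including the factor $\log^2W$, whenever they affect the rate.

**Corollary 1.** *Assume (A), a uniform design, and $\max(n,\sigma^2n^5)\le W\le n^{O(1)}$.*

1. *For $\rho<1$, the posterior attains the minimax rate over $\mathcal C_d^\beta(K)$ up to logarithms if and only if $W/L+L/W\le n^{d/(2\beta+d)}$ up to logarithms.*
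2. *For $\rho<1$, it attains the rate $n^{-\beta/(2\beta+d)+o(1)}$ over $\mathcal C_d^\beta(K)$ for every $\beta$ if and only if $|\log(L/W)|=o(\log n)$.*
3. *If $L\le\log^2W$, then for every $\rho\le1$ the posterior is inconsistent at a fixed quadratic function.*

*Proof.* Sufficiency in 1 and 2 is Theorem 1. Necessity is Theorem 2, applied along subsequences. In case 3 we have $\Delta\ge W\ge n$, so $\delta_n$ is constant. ∎

## 3 Prior mass of small networks

Let $\mathcal N(k,q,N,B)$ be the set of compositions $g=g_q\circ\dots\circ g_1$ of shallow networks
$$g_j:\mathbb R^{k_{j-1}}\to\mathbb R^{k_j},\qquad g_j(y)=\Xi_j(\Omega_jy+t_j)_+ .$$
Here $k_0=d$, $k_q=1$ and all $k_j\le k$. Each $g_j$ has $N$ hidden units, and all its coefficients are bounded by $B$. For fixed $k$ and $q$, such a function has $O(N)$ parameters.

**Theorem 3 (Prior mass).** *Fix $d,k,q,\kappa$ and assume (A). There is $C$ such that, if $W\ge C$, $L\ge\log^2W$ and $1\le N\le W/4$, then every $g\in\mathcal N(k,q,N,W^\kappa)$ satisfies*
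$$\Pi\big[\|f-g\|_\infty\le1/W\big]\ge\exp\{-C(N\log W+\Delta)\}.$$

Two mechanisms lie behind this bound. First, under (A) a typical neuron is either off or linear on the whole cube. Unused neurons then cost nothing, while giving a neuron a prescribed kink costs $O(\log W)$ in log-probability. Second, a single neuron has only a small influence on the output, so the useful neurons must be amplified by a power of $W$. A long run of linear layers can amplify a few prescribed directions, and leave the others behind, at cost $O(N\log W+\Delta)$.

## 4 Discussion

Depth does produce the heavy tails needed for adaptation, as [2] anticipated, but the relevant parameter is not the tail index $2/L$. For $L\gg\log W$, a polynomial gain $G$ lies in the log-normal range of the product of the layers, and it costs about $(W/L)\log^2G$. This explains the first term of $\Delta$. Squared-logarithmic costs of this kind are exactly what the heavy-tailed theory of [1, 7] tolerates. The second term is the cost of fighting the negative Lyapunov exponent of the product, which is of order $1/W$.

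Our results have three limitations.

- The upper bound is for $\rho<1$, as are the upper bounds for network priors in [2]. Contraction for $\rho=1$ remains open. Theorem 3 does give a guarantee for the standard posterior through the chain rule argument of [3]. When $\varepsilon_n<1$, the Kullback–Leibler risks of its $n$ successive predictive distributions have average $O(\varepsilon_n^2)$.
- Condition (A) requires a polynomial ratio $\tau/\sigma$. Like the shaping of activations in [13], this limits the nonlinearity that accumulates over many layers. We make no claim about $\sigma=\tau=1$, and Theorem 2 does not exclude adaptation at small depth under other choices of variances.
- Theorem 2 concerns the worst case over a Hölder ball. Its $f_0$ depends on $n$ unless $\Delta\ge n$.

## 5 Proof of Theorem 3

Dividing $A_1$ and all biases by $\tau$ divides $f$ by $\tau$. After enlarging $\kappa$, we may therefore assume
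$$\tau=1,\qquad W^{-\kappa}\le\sigma\le(LW)^{-2},\qquad k\ge2,$$
provided we prove the bound with accuracy $W^{-\kappa}$. All statements below are for large $W$.

Write $s\preceq t$, or $s=O_*(t)$, if $|s|\le W^ct$ for an exponent $c$ depending only on $d,k,q,\kappa$. This exponent never depends on the exponents $\gamma$ and $a$ introduced below, although constants denoted by $C$ may.

For a vector-valued function $u$ on the cube, put $\operatorname{osc}(u)=\sup_x|u(x)-u(0)|$. A neuron is *kink-free* if $|z_{l,i}(0)|>\operatorname{osc}(z_{l,i})$. It is then either zero or linear on the whole cube. We write $\mathcal F_l$ for the $\sigma$-field of the first $l$ layers, $P_F$ for the orthogonal projection on the range of a matrix $F$, and $e$ for the last basis vector.

### 5.1 Steering a product of random matrices

Given a matrix $Y_0$ with $W$ rows, define the *ideal chain*
$$Y_j=D_j(A_jY_{j-1}+b_je^\top),\qquad 1\le j\le m\le L. \tag{1}$$
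Here $A_j,b_j$ are distributed as in a hidden layer, and the $D_j$ are independent diagonal matrices with i.i.d. Bernoulli$(1/2)$ entries.

Take $Y_0=[V,Z,v_0]$, where $V$ has at most $k$ orthonormal columns, $Z$ has orthonormal columns, and both $Z$ and $v_0$ are orthogonal to $V$. Decompose
$$Y_j=[F_j,\ F_jT_j+U_j],\qquad U_j=[Z_j,\nu_j],\qquad F_j^\top U_j=0,$$
with $F_0=V$, $T_0=0$ and $U_0=[Z,v_0]$. When $F_j$ has full rank, the matrices $F_j^\top F_j$, $T_j$ and $U_j^\top U_j$ are functions of $Y_j^\top Y_j$.

**Lemma 1.** *Let $|\log G|\le m$, $G_j=G^{j/m}$ and $\Gamma_j=G_j^{-2}F_j^\top F_j$. Let $\mathcal E_1$ be the event that, with $j$ ranging over $1,\dots,m$,*
$$\operatorname{tr}(\Gamma_m+\Gamma_m^{-1})\le80k,\qquad \sum_j\operatorname{tr}(\Gamma_j+\Gamma_j^{-1})\le80km,$$
$$\sum_j\|Z_j\|_{\rm Fr}^2\le10mW,\qquad \sum_j|\nu_j|^2\le10m(|v_0|^2+mW),\qquad \min_j|\nu_j|^2\ge W/16 .$$
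*Then $P(\mathcal E_1)\ge\exp\{-C(1+W\log^2G/m+m/W)\}$.*

*On $\mathcal E_1$, conditionally on $(D_j,F_j,U_j)_{j\le m}$, the entries of $T_1,\dots,T_m$ are jointly centred Gaussian. Their standard deviations are $\preceq\max(1,1/G)(1+|v_0|)$ in the last column, and $\preceq\max(1,1/G)$ in the others.*

*Proof.* We may denote the number of columns of $V$ by $k$. Put $\Theta_j=A_jU_{j-1}+b_je^\top$. Since $U_{j-1}\perp F_{j-1}$, given the past $\Theta_j$ is independent of $(D_j,F_j)$, and its rows are i.i.d. $\mathcal N(0,\frac2WU_{j-1}^\top U_{j-1}+ee^\top)$. Moreover
$$T_j=T_{j-1}+F_j^+\Theta_j,\qquad U_j=(D_j-P_{F_j})\Theta_j, \tag{2}$$
where $F_j^+$ is the pseudo-inverse. As $F_j^+(D_j-P_{F_j})=0$, the two Gaussian terms in (2) are conditionally independent. The later evolution of $(D,F,U)$ does not involve $T$. Hence, given the whole path of $(D,F,U)$, the increments of $T$ are independent and centred Gaussian, with covariances
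$$(F_j^\top F_j)^{-1}\otimes\big(\tfrac2WU_{j-1}^\top U_{j-1}+ee^\top\big).$$
This proves the second assertion.

For the first we change measure. Put $S_j=\operatorname{tr}D_j$ and $\eta=2(2k+7)/W$. Under $P$, the $S_j$ active rows of $F_j$ are i.i.d. $\mathcal N(0,\frac2WG_{j-1}^2\Gamma_{j-1})$. Define a law $Q$ for $(D,F,U)$ as follows:

- $D_j$ is conditioned on $|S_j-W/2|\le W/4$;
- the active rows of $F_j$ are i.i.d. $\mathcal N(0,\frac2WG_j^2\Gamma_{j-1}^{1-\eta})$;
- $U_j$ is drawn by the same rule (2).

Under $Q$, we have $E_QS_j=W/2$, and $\frac W2\Gamma_j$ is conditionally Wishart with $S_j$ degrees of freedom and scale $\Gamma_{j-1}^{1-\eta}$. Therefore
$$E_Q[\Gamma_j\mid\text{past}]=\Gamma_{j-1}^{1-\eta},\qquad E_Q[\Gamma_j^{-1}\mid\text{past}]=\Gamma_{j-1}^{-(1-\eta)}\,E_Q\frac{W/2}{S_j-k-1}.$$
The last expectation is at most $1+\eta/2$. To see this, apply $(1+t)^{-1}\le1-t+4t^2$, valid for $t\ge-3/4$, to $t=2(S_j-k-1)/W-1$.

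Let $s_j=E_Q\operatorname{tr}(\Gamma_j+\Gamma_j^{-1})$. The inequality $x^{1-\eta}\le(1-\eta)x+\eta$ gives
$$s_j\le(1+\eta/2)\{(1-\eta)s_{j-1}+2k\eta\}\le(1-\eta/2)s_{j-1}+4k\eta .$$
Since $s_0=2k$, we get $s_j\le8k$ for all $j$.

The projection $D_j-P_{F_j}$ has rank $S_j-k$. So (2) gives $E_Q\|Z_j\|_{\rm Fr}^2\le W$ and $E_Q|\nu_j|^2\le|v_0|^2+jW/2$. It also shows that $|\nu_j|^2$ dominates a $\chi^2_{S_j-k}$ variable. Markov's inequality and the $\chi^2$ lower tail now yield $Q(\mathcal E_1)\ge1/2$.

It remains to bound the relative entropy. Conditioning a mask costs at most $8/W$, by Chebyshev's inequality. Let $\theta=m^{-1}\log G$. One row of $F_j$ costs $\frac12\sum_x(e^t-1-t)$, where $x$ runs over the eigenvalues of $\Gamma_{j-1}$ and $t=2\theta-\eta\log x$. Since $e^t-1-t\le t^2e^{|t|}/2$ and $|\theta|\le1$, this is at most $C(\theta^2+\eta^2)\operatorname{tr}(\Gamma_{j-1}+\Gamma_{j-1}^{-1})$. The chain rule gives
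$$\mathrm{KL}(Q,P)\le Cm(W\theta^2+1/W).$$
We conclude with the inequality $Q(\mathcal E_1)\log(1/P(\mathcal E_1))\le\mathrm{KL}(Q,P)+\log2$. ∎

### 5.2 From the ideal chain to the network

The next lemma rests on a sign symmetry used by Hanin and Nica [9]. Its point is that kinks stay unlikely even conditionally on a very rare event.

**Lemma 2.** *Let $1\le l\le L-m$. Suppose $h_l=Y_0\psi$, where the matrix $Y_0$ and the function $\psi$ are $\mathcal F_l$-measurable and the last coordinate of $\psi$ equals 1. Put $H_j=Y_j\psi$. Let $\mathcal E$ be an event for the chain (1), determined by the Gram matrices $Y_j^\top Y_j$, on which*
$$\operatorname{osc}(H_j)\le\frac{\max(1,|H_j(0)|/\sqrt W)}{16LW}\quad(0\le j\le m),\qquad |H_j(0)|\ge\frac{\sqrt W}4\quad(1\le j\le m). \tag{3}$$
*Given $\mathcal F_l$, the following holds with probability at least $P(\mathcal E)/2$. Layers $l+1,\dots,l+m$ are kink-free, and $h_{l+j}=Y_j\psi$ for matrices $Y_j$ whose Gram matrices satisfy $\mathcal E$.*

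*Proof.* Run (1) with the network's own parameters $A_{l+j},b_{l+j}$ and with the masks $D_j=\operatorname{diag}(\mathbf 1\{z_{l+j,i}(0)>0\})$. Then $H_j(0)=h_{l+j}(0)$.

Changing the sign of all parameters of one neuron preserves the prior and flips its mask. So, given $\mathcal F_{l+j-1}$, the mask entries are i.i.d. Bernoulli$(1/2)$. They are also independent of the neurons' parameter vectors, once each vector is multiplied by an independent random sign. Hence the Gram matrices form a Markov chain for the filtration $(\mathcal F_{l+j})_j$, with the same law as in the ideal chain.

Call neuron $i$ of layer $l+j$, with weight vector $\alpha$, *bad* if $|z_{l+j,i}(0)|\le\operatorname{osc}(\alpha\cdot H_{j-1})$. If no neuron is bad, induction shows that the layers are kink-free and that $h_{l+j}=H_j$.

We bound the probability that a given neuron is bad, conditionally on a Gram path in $\mathcal E$. By the Markov property, only the path up to time $j$ matters. Condition further on $\mathcal F_{l+j-1}$ and $D_j$.

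*Active neurons.* The randomly signed active rows of $Y_j$ are i.i.d. centred Gaussian. Given $Y_j^\top Y_j$, their matrix is thus invariant under left rotations. So $|z_{l+j,i}(0)|$ has the law of $|H_j(0)|\,|\omega_1|$, with $\omega$ uniform on a unit sphere in dimension at most $W$. We have $P(|\omega_1|\le t)\le t\sqrt W$ and $\operatorname{osc}(\alpha\cdot H_{j-1})\le\operatorname{osc}(H_j)$. By (3), the neuron is bad with probability at most $1/(4LW)$.

*Inactive neurons.* Up to sign, the parameters keep their prior law. The variable $z_{l+j,i}(0)$ is then centred Gaussian with variance $1+2|H_{j-1}(0)|^2/W$, and $P(|\alpha|>2)\le e^{-cW}$. By (3), the neuron is bad with probability at most $1/(8LW)+e^{-cW}\le1/(4LW)$.

A union bound over at most $LW$ neurons finishes the proof. ∎

### 5.3 Amplifying prescribed directions

**Lemma 3.** *There are $c_0,C_0$, depending only on $k$ and $\kappa$, with the following property. Fix $\gamma\ge1$. Let $l\ge1$, $\gamma\log W\le m\le L-l$ and $W^{-\gamma}\le G\le W^\gamma$. Suppose that $h=h_l$ satisfies $\|h\|_\infty\le W^\gamma$, and that the vectors $h(x)-h(0)$ span a space of dimension at most $r$, with $r\ge1$. Let $V$ be $\mathcal F_l$-measurable with at most $k$ orthonormal columns, and put $v=(I-VV^\top)h$. Assume one of the following:*

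- *(a) $G\le1$, $v$ is constant, and $\operatorname{osc}(h)\le L^{-2}W^{-5/4}$;*
- *(b) $G\ge1$ and $G\operatorname{osc}(h)\le W^{-c_0}$;*
- *(c) $G\ge1$ and $|V^\top h(0)|\ge W^{c_0}(1+|v(0)|+\operatorname{osc}(h))$.*

*Then, with conditional probability at least $\exp\{-C(r\log W+W\log^2W/m+m/W)\}$, the next $m$ layers are kink-free and*
$$h_{l+m}=FV^\top h+w .$$
*Here the singular values of $F$ lie in $[G/C_0,C_0G]$, and*
$$\|P_Fw\|_\infty\le W^{-\gamma},\qquad |w(0)|\preceq1+|v(0)|,\qquad \operatorname{osc}(w)\preceq\operatorname{osc}(v).$$

*Proof.* Let $Z$ be an orthonormal basis of the span of the vectors $v(x)-v(0)$; it has at most $r$ columns. Put
$$y=V^\top h,\qquad \psi'=\big(Z^\top(v-v(0)),\,1\big).$$
Then $h=Y_0\psi$ with $Y_0=[V,Z,v(0)]$ and $\psi=(y,\psi')$, and
$$H_j=F_j(y+T_j\psi')+U_j\psi'. \tag{4}$$

Let $\mathcal E$ be the intersection of $\mathcal E_1$ with two further conditions. First, each of the $p\le mk(W+1)$ entries of $T_1,\dots,T_m$ is at most $2\sqrt p$ times the bound on its standard deviation from Lemma 1. Second, the at most $k(r+1)$ entries of $T_m$ are bounded by $W^{-3\gamma-2}$.

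Šidák's inequality [20] states that $P(|\zeta_i|\le t_i\text{ for all }i)\ge\prod_iP(|\zeta_i|\le t_i)$ for every centred Gaussian vector $\zeta$. We apply it conditionally on $(D,F,U)$. Each constraint of the first kind has probability at least $1-1/(4p)$, and each of the second kind at least $W^{-C}$. Hence
$$P(\mathcal E)\ge\tfrac34W^{-Ck(r+1)}P(\mathcal E_1).$$

We check (3) on $\mathcal E$. The singular values of $F_j$ are within a factor $\sqrt{80km}$ of $G_j$. Also $|H_j(0)|\ge|\nu_j|\ge\sqrt W/4$ for $j\ge1$.

In case (a), $Z$ is empty, so $\operatorname{osc}(H_j)\le\sqrt{80km}\operatorname{osc}(h)\le1/(16LW)$.

In cases (b) and (c), equation (4) gives $\operatorname{osc}(H_j)\preceq G_j\operatorname{osc}(h)$. For $c_0$ large this settles case (b). In case (c) we also have $|T_je|\le|y(0)|/2$, so that $G_j|y(0)|\preceq|H_j(0)|$. Thus $\operatorname{osc}(H_j)/|H_j(0)|\preceq W^{-c_0}$, and (3) holds for $c_0$ large.

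Now apply Lemma 2, and set $F=F_m$ and $w=(F_mT_m+U_m)\psi'$. Then $P_Fw=F_mT_m\psi'$, where $\|F_m\|\le C_0W^\gamma$, $\|T_m\|\le W^{-3\gamma-1}$ and $\|\psi'\|_\infty\le3W^\gamma$. The three bounds on $w$ follow from this and the definition of $\mathcal E_1$. ∎

### 5.4 Building the network

Write $y_0(x)=x$ and $y_j=g_j\circ\dots\circ g_1$, so that $\|y_j\|_\infty\preceq1$. Add to each $g_j$ a set of $k_j$ units that are identically zero, with identity output weights. We may then assume that the singular values of $\Xi_j$ are at least 1, and that there are at most $N+k$ units.

Let $\delta=W^{-a}$, where $a$ is large compared with $c_0$ and with the exponents hidden in $\preceq$. Put $\gamma=(q+3)a$ and $\lambda_j=\delta^{q+2-j}$.

We split the hidden layers into the first layer, $q$ *gate layers*, and $q+2$ *blocks* of lengths between $L/(2q+4)$ and $L$. The order is: first layer, block, then $q$ times (gate layer, block), then a last block.

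Only the at most $N+k+1$ designated neurons of each gate layer will be allowed to have kinks. The vectors $h_l(x)-h_l(0)$ therefore always span a space of dimension at most $r=d+q(N+k+1)$. Each use of Lemma 3 then has conditional probability at least $\exp\{-C(N\log W+\Delta)\}$.

Say that a layer $h$ is in *state $j$* if there is a $W\times k_j$ matrix $F$, with singular values $s$ satisfying $\lambda_j\preceq s\preceq\lambda_j$, such that
$$\|h-h(0)-F(y_j-y_j(0))\|_\infty\preceq\lambda_j\delta,\qquad |h(0)|\preceq1,\qquad |P_Fh(0)|\le1. \tag{5}$$

*Reaching state 0.* With probability tending to one, the first layer is kink-free, because $\sigma W\to0$. Then $h_1(x)=h_1(0)+DA_1x$, with a mask $D$ independent of $A_1$. By the law of large numbers, with probability tending to one, $|h_1(0)|\le\sqrt W$ and the singular values of $DA_1$ are within a factor 2 of $\sigma\sqrt{W/d}$. Apply Lemma 3(a), with $V$ a basis of the range of $DA_1$ and $G=\lambda_0$. The result is in state 0.

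*A gate layer.* Let $h$ be in state $j-1$, and put $\lambda=\lambda_{j-1}\le\delta^3$. Designate one neuron of the next layer for each unit $(\omega_i,t_i)$ of $g_j$. Choose $\mu=W^{-c}\lambda$, with $c$ independent of $a$, so that $\mu$ and all $\mu|\omega_i|$ are at most $s_{\min}(F)/\sqrt W$. If $j=q$, designate one more neuron $i_0$, with $\omega_{i_0}=0$ and $t_{i_0}=1/\mu$.

The target of neuron $i$ is $\zeta_i=\mu(\omega_i\cdot y_{j-1}+t_i)$, which satisfies $|\zeta_i(0)|\le1$. We ask that its weights $\alpha$ and bias $b$ satisfy
$$|F^\top\alpha-\mu\omega_i|\le\mu\delta,\qquad |\alpha|\le3,\qquad |\alpha\cdot h(0)+b-\zeta_i(0)|\le\mu\delta. \tag{6}$$
This has probability at least $W^{-C}$, as we now check.

- The first condition asks a Gaussian vector of dimension at most $k$ to lie in a ball of polynomially small radius, within $O(1)$ standard deviations of the origin. It has probability at least $W^{-C}$, and it implies $|P_F\alpha|\le2/\sqrt W$.
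- Independently, $\alpha^\perp=\alpha-P_F\alpha$ satisfies $|\alpha^\perp|\le2$ and $|\alpha^\perp\cdot h(0)|\le1$ with probability at least $W^{-C}$, because $|h(0)|\preceq1$.
- By (5), we then have $|\alpha\cdot h(0)|\le2$. So $b$ has to fall in a subinterval of $[-4,4]$ of length $2\mu\delta$, which has probability at least $c\mu\delta$.

By (5) and (6), the preactivation of neuron $i$ equals $\zeta_i+O_*(\mu\delta)$ uniformly on the cube.

Any other neuron fails to be kink-free with probability at most $\sqrt2\operatorname{osc}(h)\preceq\delta^3$. So with probability at least $1/2$, all other neurons are kink-free and have $|\alpha|\le2$ and $|b|\le W$.

Extend $\Xi_j$ by zero columns to a $k_j\times W$ matrix $\Xi$. We have shown that, with conditional probability at least $e^{-CN\log W}$, the gate layer $h'$ satisfies
$$\Xi h'=\mu y_j+O_*(\mu\delta),\qquad |h'(0)|\preceq1,\qquad \operatorname{osc}(h')\preceq\lambda. \tag{7}$$

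*From state $j-1$ to state $j<q$.* Apply Lemma 3(b) to $h'$, with $V=\Xi^\top(\Xi\Xi^\top)^{-1/2}$ and $G=1/\delta$. It gives a layer $F'V^\top h'+w$ with $\operatorname{osc}(w)\preceq\lambda=\lambda_j\delta$. By (7), this layer is in state $j$, with matrix $\mu F'(\Xi\Xi^\top)^{-1/2}$. In particular, the last bound in (5) holds because $|F'V^\top h'(0)|\preceq\lambda_j\le\delta^2$ and $|P_{F'}w(0)|\le W^{-\gamma}$.

*The last two blocks.* For $j=q$, let $V$ have the two columns $\Xi^\top/|\Xi|$ and $e_{i_0}$. Then
$$V^\top h'=(\mu g/|\Xi|,\ 1)+O_*(\mu\delta).$$
Lemma 3(b) with $G=1/\delta$ gives $h''=F'V^\top h'+w$.

Let $V'$ be an orthonormal basis of the range of $F'$. Thanks to neuron $i_0$, we have $|V'^\top h''(0)|\ge1/(3C_0\delta)$. On the other hand, $|(I-P_{F'})h''(0)|\preceq1$ and $\operatorname{osc}(h'')\preceq\delta^2$. So Lemma 3(c) applies with $V'$ and $G=\delta^{-3}$, and gives $h_L=F''V'^\top h''+w'$.

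The matrix $\Phi=F''V'^\top F'$ has singular values at least $\delta^{-4}/C_0^2$, and
$$P_{F''}h_L=\Phi V^\top h'+O_*(\delta^{-3}W^{-\gamma}).$$
Let $\alpha^*$ be the vector in the range of $F''$ with $\Phi^\top\alpha^*=(|\Xi|/\mu,0)$. Since $\delta^3\preceq\mu$, we have $|\alpha^*|\preceq\delta$, and hence $|\alpha^*|\le W^{-1/2}$. Also $\alpha^*\cdot h_L=g+O_*(\delta)$.

*The output layer.* The values of $h_L$ span a space of dimension at most $r+1$, and $\|h_L\|_\infty\le W^C$. With probability at least $e^{-Cr\log W}$, two things happen. The projection of $A_{L+1}^\top-\alpha^*$ on this space has norm at most $\delta W^{-C}$, and $|b_{L+1}|\le\delta$. Then $\|f-g\|_\infty\preceq\delta$, so $\|f-g\|_\infty\le W^{-\kappa}$ for $a$ large.

There are $2q+4$ steps in all. Multiplying their conditional probabilities proves Theorem 3. ∎

## References

1. S. Agapiou and I. Castillo. Heavy-tailed Bayesian nonparametric adaptation. *Ann. Statist.* 52, 2024.
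2. S. Agapiou, I. Castillo and P. Egels. Leveraging tails for adaptation. arXiv:2606.20480, 2026.
3. A. Barron. Information-theoretic characterization of Bayes performance and the choice of priors in parametric and nonparametric problems. *Bayesian Statistics* 6, 1998.
4. A. Bhattacharya, D. Pati and Y. Yang. Bayesian fractional posteriors. *Ann. Statist.* 47, 2019.
5. G. Buzaglo, I. Harel, M. S. Nacson, A. Brutzkus, N. Srebro and D. Soudry. How uniform random weights induce non-uniform bias. arXiv:2402.06323, 2024.
6. I. Castillo. Lower bounds for posterior rates with Gaussian process priors. *Electron. J. Stat.* 2, 2008.
7. I. Castillo and P. Egels. Posterior and variational inference for deep neural networks with heavy-tailed weights. *J. Mach. Learn. Res.* 26, 2025.
8. B. Hanin and T. Jiang. Bayesian inference with shaped deep non-linear MLPs. arXiv:2605.30860, 2026.
9. B. Hanin and M. Nica. Products of many large random matrices and gradients in deep neural networks. *Comm. Math. Phys.* 376, 2020.
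10. B. Hanin and A. Zlokapa. Bayesian interpolation with deep linear networks. *Proc. Natl. Acad. Sci.* 120, 2023.
11. K. He, X. Zhang, S. Ren and J. Sun. Delving deep into rectifiers. *ICCV*, 2015.
12. I. Kong and Y. Kim. Posterior concentrations of fully-connected Bayesian neural networks with general priors on the weights. *J. Mach. Learn. Res.* 26, 2025.
13. M. Li, M. Nica and D. Roy. The neural covariance SDE. *NeurIPS*, 2022.
14. J. Lu, Z. Shen, H. Yang and S. Zhang. Deep network approximation for smooth functions. *SIAM J. Math. Anal.* 53, 2021.
15. S. Madhow and Y.-X. Wang. "Deep lifts": neural networks can generalize even with the dumbest optimizer. arXiv:2610.23009, 2026.
16. H. D. Nguyen, J. Westerhout and J. Arbel. Sieve-free ReLU Bayesian priors with near-minimax posterior contraction. arXiv:2610.23308, 2026.
17. L. Noci, G. Bachmann, K. Roth, S. Nowozin and T. Hofmann. Precise characterization of the prior predictive distribution of deep ReLU networks. *NeurIPS*, 2021.
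18. N. Polson and V. Ročková. Posterior concentration for sparse deep learning. *NeurIPS*, 2018.
19. J. Schmidt-Hieber. Nonparametric regression using deep neural networks with ReLU activation function. *Ann. Statist.* 48, 2020.
20. Z. Šidák. Rectangular confidence regions for the means of multivariate normal distributions. *J. Amer. Statist. Assoc.* 62, 1967.
21. D. Vaintrob and K. Hänni. Width-robust learnability in mean-field Bayesian neural networks. arXiv:2607.05735, 2026.
22. M. Vladimirova, J. Verbeek, P. Mesejo and J. Arbel. Understanding priors in Bayesian neural networks at the unit level. *ICML*, 2019.
23. D. Yarotsky. Error bounds for approximations with deep ReLU networks. *Neural Networks* 94, 2017.

## Appendix A. Remaining proofs

Both proofs use Lemmas 4 and 5 of Appendix B or one of them.

### A.1 Proof of Theorem 1

The loss is bounded by 1, so we may assume that $\varepsilon_n$ is smaller than any fixed constant. Then $\Delta<n\le W$, which forces $L>\log^2W$.

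Put $N=n\phi_n^2/\log W$, so that $1\le N\le n/\log W$. Apply Lemma 5 to each coordinate of $u_i$, with $m=\lceil N^{1/t_i}\rceil+1$. For $i<J$, clip the approximants to $[0,1]$, which takes one more gate each. Let $g$ be their composition. The maps $u_i$ are Hölder continuous of order $\min(\beta_i,1)$, so
$$\|g-f_0\|_\infty\le C\sum_iN^{-\beta_i^*/t_i}\le C\phi_n .$$
Moreover $g\in\mathcal N(k,q,CN,W^C)$, with $k,q,C$ depending only on $\mathcal G$, and $CN\le W/4$ for large $n$. Since $1/W\le\varepsilon_n$, Theorem 3 gives
$$\Pi[\|f-f_0\|_\infty\le C\varepsilon_n]\ge e^{-Cn\varepsilon_n^2}.$$
Also $n\varepsilon_n^2\ge\Delta\to\infty$. Lemma 4, with $\mathcal A=\{\|f-f_0\|_*>M\varepsilon_n\}$ and $M$ large, proves the first claim.

For the second claim, apply Lemma 5 on the support of $P_X$ with $m=\lceil N^{1/d^*}\rceil+1$, and argue in the same way. ∎

### A.2 Proof of Theorem 2

As in [6], we compare the prior masses of two neighbourhoods. Write $\delta=\delta_n$. We shall prove that, for some $c_1>0$ not depending on $c$ and for large $n$,
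$$\Pi[\|f\|_\infty\le\delta]\ge W^{-C},\qquad \Pi[\|f-f_0\|_*\le\delta/100]\le e^{-c_1R}. \tag{8}$$
Lemma 4 with $\varepsilon=2\delta$ then bounds the expected posterior probability by $2/(c^2R)+W^Ce^{(4c^2-c_1)R}$. This tends to zero for small $c$, because $R/\log W\to\infty$.

Let $D_l(x)$ be the mask of layer $l$ at a fixed point $x$. We use the sign symmetry from Lemma 2. For $l\ge2$, the matrix $D_l(x)A_l$ multiplies the squared norm of any $\mathcal F_{l-1}$-measurable vector by a variable $\chi_l$ independent of $\mathcal F_{l-1}$. This variable has the law of $\frac2W\chi^2_S$, with $S\sim\mathrm{Bin}(W,1/2)$. The same holds for $l=1$, with an extra factor $\sigma^2W/d$. We have
$$E\chi_l=1,\qquad E\sqrt{\chi_l}\le1-\frac1{12W},\qquad E\chi_l^p\le e^{Cp^2/W}\quad(0\le p\le W/8). \tag{9}$$
For the second bound, use $E\sqrt{\chi_l}\le E\sqrt{2S/W}$ and $\sqrt t\le1+\frac{t-1}2-\frac{(t-1)^2}{12}$ on $[0,2]$. For the third, use $\chi_l^p\le e^{p(\chi_l-1)}$ and the fact that $\chi_l$ is an average of $W$ i.i.d. subexponential variables.

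*Mass near zero.* Let $J_l=D_l(0)A_l\cdots D_1(0)A_1$ and $J_0=I$. Then $E\|J_l\|_{\rm Fr}^2=\sigma^2W$ for $l\ge1$. Consider a neuron of layer $l$ with weights $\alpha$. Integrating over its bias,
$$P\big(|z_{l,i}(0)|\le\sqrt d\,|J_{l-1}^\top\alpha|\big)\le\sqrt{2d}\,\sigma/\tau .$$
By (A) and a union bound, all neurons are kink-free with probability tending to one. Also $E|h_L(0)|^2=LW\tau^2/2$. So with probability at least $1/2$, the map $h_L$ is affine and bounded by $W^C$. Then $\|f\|_\infty\le\delta$ as soon as $d+2$ Gaussian coordinates of the output layer are polynomially small. This proves the first bound in (8).

*Variation of the slope.* Let a prime denote differentiation in $x_1$, which is almost surely possible at any fixed point. Put $\eta=2W^{-1/20}\sqrt{R/n}$. We claim that, for $x$ and $\tilde x$ differing only in their first coordinate,
$$E\big(|f'(x)-f'(\tilde x)|-\eta\big)_+\le Ce^{-c_2R}. \tag{10}$$
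Define $B_{l,i}(x)=A_{L+1}D_L(x)A_L\cdots D_{l+1}(x)A_{l+1}e_i$. Each of the variables $z'_{l,i}(x)/(\sigma\sqrt{2/d})$ and $\sqrt{W/2}\,B_{l,i}(x)$ has the law of
$$\zeta\,(\chi_1\cdots\chi_j)^{1/2}\qquad\text{for some }j\le L, \tag{11}$$
with $\zeta$ an independent standard normal variable. For $f'=z'_{L+1}$ we have $j=L$.

If $L/W\ge R/2$, then (9) gives $E|f'(x)|\le\sqrt2\,e^{-R/24}$, and (10) follows.

Otherwise $W\log^2W/L\ge R/2$. Take $p=c_3R/\log W$, which tends to infinity. By (9), for $c_3$ small, the $L^{2p}$ norm of (11) is at most
$$\sqrt{2p}\,e^{CLp/W}\le\sqrt R\,W^{1/80}.$$
By Minkowski's inequality along the segment, the same bound holds for $(z_{l,i}(x)-z_{l,i}(\tilde x))/(\sqrt2\sigma)$. Put $t=\sqrt R\,W^{1/40}$. By Markov's inequality, outside an event of probability $3LWe^{-c_3R/40}$, all neurons satisfy
$$|B_{l,i}(x)|\le t\sqrt{2/W},\qquad |z'_{l,i}(\tilde x)|\le\sqrt2\sigma t,\qquad |z_{l,i}(x)-z_{l,i}(\tilde x)|\le\sqrt2\sigma t. \tag{12}$$

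Let $\mathcal K$ be the number of neurons that satisfy the last bound in (12) and whose masks at $x$ and $\tilde x$ differ. Given $\mathcal F_{l-1}$ and $A_l$, the biases of layer $l$ are independent. Each neuron of that layer is therefore counted independently, with probability at most $\sigma t/\tau$. By (A),
$$Ee^{\mathcal K}\le\exp(2LW\sigma t/\tau)\le2,\qquad\text{so}\qquad P(\mathcal K>R)\le2e^{-R}.$$

Telescoping the two products of matrices gives
$$f'(x)-f'(\tilde x)=\sum_{l,i}B_{l,i}(x)\,\big(D_l(x)-D_l(\tilde x)\big)_{ii}\,z'_{l,i}(\tilde x).$$
When (12) holds and $\mathcal K\le R$, this is at most $2R^2\sigma W^{-1/2+1/20}$ in absolute value. That bound is at most $\eta$, because $R^2\le n^2\sqrt{R/n}$ and $n^2\sigma W^{-1/2}\le(\sigma^2/W)^{1/10}\le W^{-1/10}$.

The exceptional event has probability exponentially small in $R$, since $\log(LW)=o(R)$. As $Ef'(x)^2\le2$, the Cauchy–Schwarz inequality yields (10).

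*Mass near $f_0$.* Let $\mathcal U=[0,1/3]\times[0,1]^{d-1}$. For $x\in\mathcal U$, put
$$\mathsf Sf(x)=f(x+\tfrac23e_1)-2f(x+\tfrac13e_1)+f(x)=\int_0^{1/3}\big\{f'(x+(s+\tfrac13)e_1)-f'(x+se_1)\big\}\,ds .$$
By (10) and Fubini's theorem,
$$E\int_{\mathcal U}(|\mathsf Sf|-\eta)_+\,dx\le Ce^{-c_2R}.$$

Now suppose $\|f-f_0\|_*\le\delta/100$. Then the set $\{|f-f_0|>\delta/40\}$ has measure at most $0.16$. The three translates of $\mathcal U$ tile the cube, and $\mathsf Sf_0=2\delta/9$. Hence $|\mathsf Sf|\ge\delta/9$ on a subset of $\mathcal U$ of measure at least $1/6$. For large $n$ we have $\eta\le\delta/18$, so the last integral is at least $\delta/108$.

Markov's inequality bounds the prior probability of this by $Ce^{-c_2R}/\delta$. Since $\log(1/\delta)=o(R)$, the second bound in (8) follows. ∎

## Appendix B. Technical lemmas

The first lemma is a form of the standard bound for tempered posteriors [4].

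**Lemma 4.** *Let $\rho\in(0,1]$, $\varepsilon\le1$ and $\mathcal B=\{f:|f-f_0|\le\varepsilon\ P_X\text{-a.e.}\}$. For every measurable set $\mathcal A$,*
$$E_{f_0}\Pi_\rho[\mathcal A\mid X,Y]\le\frac8{n\varepsilon^2}+\frac{e^{n\varepsilon^2}}{\Pi(\mathcal B)}\int_{\mathcal A}e^{-\rho(1-\rho)n\|f-f_0\|_*^2/4}\,d\Pi(f).$$

*Proof.* Let $\Lambda(f)$ be the log-likelihood ratio of $f$ against $f_0$. Its average under $\Pi(\cdot\mid\mathcal B)$ has mean at least $-n\varepsilon^2/2$ and variance at most $2n\varepsilon^2$. By the inequalities of Jensen and Chebyshev, $\int e^{\rho\Lambda}d\Pi\ge\Pi(\mathcal B)e^{-n\varepsilon^2}$ with probability at least $1-8/(n\varepsilon^2)$. For the numerator,
$$E_{f_0}e^{\rho\Lambda(f)}=\Big(\int e^{-\rho(1-\rho)(f-f_0)^2/2}\,dP_X\Big)^n\le e^{-\rho(1-\rho)n\|f-f_0\|_*^2/4}.\qquad∎$$

A *gate* is a continuous piecewise linear function of one variable, applied to an affine combination of the inputs and of the outputs of earlier gates. On a bounded interval, a gate with $N$ knots is a shallow network with $N+2$ units. Earlier values can be carried along using $y=y_+-(-y)_+$. So a computation with a bounded number of gates, each with at most $N$ knots, belongs to some class $\mathcal N(k,q,N+C,B)$ with $k,q,C$ bounded. Here $B$ is polynomial in the coefficients, knots and slopes of the gates.

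The next construction combines the tabulation of Taylor coefficients of [14] with a base-$m$ version of the squaring network of [23].

**Lemma 5.** *Let $u\in\mathcal C_t^\beta(K)$ and $m\ge2$. Let $\mathcal X\subset[0,1]^t$ be covered by $N$ cubes of the grid of mesh $1/m$. There is a function $g$ with $\sup_{\mathcal X}|g-u|\le Cm^{-\beta}$ that is computed by at most $C$ gates. Each gate has at most $C(N+m)$ knots, and all coefficients, knots and slopes are bounded by $m^C$. The constant $C$ depends only on $t,\beta,K$.*

*Proof. Products.* Let $Q(s)=s(1-s)$, and let $I$ be its linear interpolant at the points $j/m$. Let $\zeta$ be the piecewise linear function that takes the values $0,1,0,1,\dots$ at these points. On $[0,1]$,
$$Q=I+m^{-2}\,Q\circ\zeta .$$
Iterating this identity $\lceil\beta/2\rceil$ times computes $Q$ within $m^{-\beta}$, using boundedly many gates with $O(m)$ knots. By rescaling and polarization, the same holds for the product of a bounded number of bounded factors.

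*Tables.* Put $\eta=m^{-\beta}$. For $p\in\{0,1\}$, let
$$\omega_p(s)=\sum_{0\le j\le m,\ j\equiv p\ (\mathrm{mod}\ 2)}(1-|ms-j|)_+ ,$$
so that $\omega_0+\omega_1=1$ on $[0,1]$. Let $\iota_p$ equal $j$ on $\{|ms-j|\le1-\eta\}$ for each $j$ in this sum, and interpolate linearly in between.

Encode a grid vertex $\mathbf j/m$ by the integer $\sum_i(m+1)^{i-1}j_i$. At each of the at most $2^tN$ vertices of the covering cubes, expand the Taylor polynomial of $u$ of degree $\lceil\beta\rceil-1$ in monomials $x^\alpha$. The coefficients are bounded by $C$. Let $T_\alpha$ be the bounded piecewise linear function that maps the code of each such vertex to its coefficient of $x^\alpha$. Define
$$\tilde g(x)=\sum_{p\in\{0,1\}^t}\ \prod_{i\le t}\omega_{p_i}(x_i)\ \sum_\alpha T_\alpha\Big(\sum_{i\le t}(m+1)^{i-1}\iota_{p_i}(x_i)\Big)x^\alpha .$$

Fix $x\in\mathcal X$ and $p$. If $\omega_{p_i}(x_i)\ge\eta$ for all $i$, the inner sum is the Taylor polynomial at a vertex of a covering cube that contains $x$. It is then within $Cm^{-\beta}$ of $u(x)$. Otherwise the weight $\prod_i\omega_{p_i}(x_i)$ is below $\eta$, and the inner sum is bounded. The weights sum to one, so $|\tilde g(x)-u(x)|\le Cm^{-\beta}$.

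Replacing the boundedly many products in $\tilde g$ by their approximations gives $g$. ∎
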